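\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bS}{\boldsymbol{\Sigma}}

\begin{document}

\title{Validity of the Gaussian Approximation and Exact Error Asymptotics for Impulse Radio UWB Systems with Pulse-Based Polarity Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bit error probability (BEP) of a Rake receiver in a random time-hopping impulse radio system with pulse-based polarity randomization is studied. Gezici, Kobayashi, Poor and Molisch showed that, for a fixed channel, each interference term is asymptotically Gaussian as the number $N_f$ of pulses per symbol grows. They approximated the BEP by $Q(\sqrt\gamma)$, where $\gamma$ is the signal-to-interference-plus-noise ratio (SINR). We determine when this approximation is correct and what replaces it when it is not. First, under a negligibility assumption of Feller type, a necessary and sufficient condition for asymptotic normality is obtained, with the channel length, frame length, number of users, powers and delays all free to vary. Second, the \emph{relative} error of the approximation is bounded for finite systems, with absolute constants. For a fixed channel the bound has order $\sqrt{(1+\gamma)/N_f}+(1+\gamma)^2/N_f$, and both terms are attained. Third, for fixed channels and bounded signal-to-noise ratios per pulse, an expression with relative error $O(1/N_f)$ at every SINR is derived. Finally, in the same regime, asynchronism is shown to reduce the BEP only by a polynomial factor, whose order is the same for all pulses of finite rms bandwidth.
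\end{abstract}

\section{Introduction}

Ultra-wideband (UWB) devices transmit at low spectral density in a shared band, and their performance is often set by interference. In time-hopping impulse radio (TH-IR) \cite{ws}, a bit is carried by $N_f$ short pulses, each occupying a pseudo-randomly chosen one of the $N_c$ chips of its frame. With pulse-based polarity randomization \cite{fp}, every pulse also receives a pseudo-random sign. Random CDMA is the case $N_c=1$.

Gezici, Kobayashi, Poor and Molisch \cite{gkpm} analyzed Rake reception of such signals in multipath channels. They proved that the inter-frame interference (IFI) and the multiple-access interference (MAI) of each user are separately asymptotically Gaussian as $N_f\to\infty$, with $N_c$ and the channels fixed. Adding the variances gave approximations $P_e\approx Q(\sqrt\gamma)$ for synchronous and asynchronous users. These were supported by simulation, without an error bound. A central limit theorem controls only the absolute error, which says little when $P_e$ is small.

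The Gaussian approximation has been examined in several other works. Hu and Beaulieu \cite{hb} computed the BEP in additive white Gaussian noise (AWGN) channels from characteristic functions, and found the approximation inaccurate at medium and high signal-to-noise ratio (SNR). Fiorina and Hachem \cite{fh} used Lindeberg's condition to study the MAI when the number of users grows with the processing gain and the channel length is fixed. Sadowsky and Bahr \cite{sb} obtained large-deviation asymptotics for direct-sequence systems with random signatures. In probability theory, de Jong \cite{dj} gave a sufficient condition for generalized quadratic forms to be asymptotically normal, and D\"obler \cite{do} bounded the absolute error. Bhattacharya et al.\ \cite{bd} characterized normality for forms with $0$--$1$ coefficients in i.i.d.\ variables. For a normalized quadratic form in bounded variables whose matrix has norm $a$, Fang and Koike \cite{fk} proved the relative error bound $C(1+x)(|\log a|+x^2)a$ at thresholds $x\le a^{-1/3}$. In the present problem $a$ is at least of order $N_f^{-1/2}$, so that bound requires $\gamma=o(N_f^{1/3})$.

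In this paper we treat the IFI, the MAI and the noise jointly. Theorem~\ref{th:clt} characterizes their asymptotic normality for channels of any length. Theorem~\ref{th:rel} bounds the relative error of $Q(\sqrt\gamma)$. For fixed channels it reaches $\gamma=o(N_f^{1/2})$, and this range is optimal. Theorem~\ref{th:all} gives the BEP up to $\gamma$ of order $N_f$, and Theorem~\ref{th:asy} finds the order of the gain due to asynchronism.

Section II describes the signal model. Section III states the results, and Section IV evaluates them in special cases that show their sharpness. Section V concludes the paper. The proofs are in the appendices.

\section{Signal Model}

We use the model of \cite{gkpm}. There are $N_u$ users, and the signal of user $k$ is
\begin{equation}
\sqrt{\frac{E_k}{N_f}}\sum_{j\in\mathbb Z}d_j^{(k)}b^{(k)}_{\lfloor j/N_f\rfloor}\,w\big(t-p_j^{(k)}T_c\big),\qquad p_j^{(k)}=jN_c+c_j^{(k)}.
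\end{equation}
The pulse $w$ has unit energy, vanishes outside $[0,T_c]$, and has autocorrelation $R$. The bits $b_i^{(k)}$ and polarity codes $d_j^{(k)}$ are uniform on $\{\pm1\}$, the hopping codes $c_j^{(k)}$ are uniform on $\{0,\dots,N_c-1\}$, and all are independent. We put $N=N_cN_f$ and let $F_j=\{jN_c,\dots,jN_c+N_c-1\}$ be the $j$th frame.

User $k$ reaches the receiver along $L$ paths with real gains $\alpha_l^{(k)}$ and delays $\tau_k+(l-1)T_c$, where $\tau_1=0$. White Gaussian noise of spectral density $\sigma_n^2\ge0$ is added. Gains and delays are deterministic unless stated otherwise.

Write $d_m=d_m^{(1)}$ and $p_m=p_m^{(1)}$. The Rake receiver for bit $b_0^{(1)}$ correlates the received signal with the template
\[
\sum_{m=0}^{N_f-1}\sum_{l=1}^L d_m\beta_l\,w\big(t-(p_m+l-1)T_c\big)
\]
and takes the sign. The real weights $\beta_l$ are arbitrary, subject to $\sum_l\alpha_l^{(1)}\beta_l>0$. This includes the all-Rake, selective-Rake and partial-Rake receivers.

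\section{Performance Analysis}

Let $\phi_k(t)=\sum_{i,l}\alpha_i^{(k)}\beta_lR(t+(i-l)T_c)$. For $l\in\mathbb Z$ and $k\ge1$ define
\[
f_k(l)=\sqrt{E_k/N_f}\;\phi_k(lT_c+\tau_k),
\]
except that $f_1(0)=0$. Put $g(l)=f_1(l)+f_1(-l)$. For the noise, put $f_0(l)=\sigma_n\beta_{l+1}$ for $0\le l<L$, and $f_0(l)=0$ otherwise. Given $b_0^{(1)}=1$, the receiver output is $\mu+Z$, where $\mu=\sqrt{E_1N_f}\,\phi_1(0)$ and
\begin{equation}\label{eq:Z}
Z=\sum_{0\le m<m'<N_f}d_md_{m'}\,g(p_m-p_{m'})+\sum_{m=0}^{N_f-1}d_mX(p_m),
\end{equation}
\[
X(p)=\sum_{(k,j)}s_j^{(k)}f_k(p_j^{(k)}-p)+\sum_iz_if_0(i-p).
\]
Here $(k,j)$ runs over all pulses except the $N_f$ pulses of the desired bit, the $s_j^{(k)}$ are independent fair signs, and the $z_i$ are independent standard Gaussians. By symmetry, and counting a tie as an error, $P_e=\PP(Z\le-\mu)$.

The autocorrelation of the MAI plus noise is
\[
r(l)=\sum_if_0(i)f_0(i+l)+\frac1{N_c}\sum_{k\ge2}\sum_if_k(i)f_k(i+l).
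\]
Counting pairs of chips at each distance gives the exact variance
\begin{equation}\label{eq:var}
\sigma^2=\Var Z=N_fr(0)+\frac1{N_c^2}\sum_{l\ge1}\Big[\nu_lg(l)^2+\min\{l,N\}\big(f_1(l)^2+f_1(-l)^2\big)\Big],
\end{equation}
where $\nu_l=(N_f-1)l$ for $l<N_c$ and $\nu_l=\max\{N-l,0\}$ otherwise. We assume $\sigma>0$. The SINR is $\gamma=\mu^2/\sigma^2$, and $Q$ is the standard Gaussian tail function. The self-interference is measured by
\begin{equation}
\lambda=\frac1\sigma\max_\omega\Big|\sum_lf_1(l)e^{il\omega}\Big|=\lambda_0\frac{\sqrt\gamma}{N_f},
\end{equation}
where $\lambda_0$ depends only on $\boldsymbol\alpha^{(1)}$ and $\boldsymbol\beta$.

We write $\|\cdot\|$ for the $\ell^2$ norm of a sequence and the spectral norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. The letters $C$ and $c$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

\subsection{Asymptotic Distribution of the Interference}

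Let $\mathbf M$ be the covariance matrix of $(X(0),\dots,X(N-1))$. Let $\mathbf G$ be the $N\times N$ matrix whose $(p,p')$ entry is $g(p-p')$ if $p$ and $p'$ lie in different frames, and zero otherwise. Then
\[
\bS=\frac{\mathbf M}{N_c}+\frac{\mathbf G^2}{2N_c^2}
\]
has trace $\sigma^2$. Let $\cL(\eta)$ be the fraction of $\sigma^2$ that remains in (\ref{eq:var}) when the noise is deleted and every $f_k(l)$ and $g(l)$ of modulus at most $\eta\sigma$ is replaced by zero.

\begin{theorem}\label{th:clt}
Consider any sequence of systems with $N_f\to\infty$ and $\|f_1\|^2/(N_c\sigma^2)\to0$. All other parameters may vary. Then $Z/\sigma$ converges in distribution to $\mathcal N(0,1)$ if and only if
\begin{equation}\label{eq:iff}
\cL(\eta)\to0\ \text{ for every }\eta>0,\qquad\text{and}\qquad\|\bS\|/\sigma^2\to0.
\end{equation}
\end{theorem}

\textit{Proof:} See Appendix \ref{app:clt}.

The assumption on $f_1$ plays the role of Feller's negligibility condition. It holds whenever $\lambda_0^2\gamma=o(N_f^2N_c)$.

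By (\ref{eq:iff}), normality can fail in exactly two ways. Either single collisions carry a fixed share of the variance, or a single eigenmode does, as with a narrowband disturbance. The second failure needs a long channel or strong self-interference, since $\|\bS\|/\sigma^2\le4L/N+9\lambda^2/N_c^2$. If $L$, $N_c$ and $\lambda_0$ are bounded and $\gamma=O(N_f)$, both conditions hold for any number of users and any powers.

\subsection{Relative Error of the Gaussian Approximation}

For a sequence $f$, let
\[
\|f\|_*^2=\max_{q\in\mathbb Z}\sum_{m=0}^{N_f-1}\max_{p\in F_m}f(q-p)^2\le\|f\|^2,
\]
and define
\begin{equation}
\delta^2=\frac{N_f\|r\|_*^2}{\sigma^4}+\max_{k\ge2}\frac{\|f_k\|_*^2}{\sigma^2}.
\end{equation}

\begin{theorem}\label{th:rel}
There are absolute constants $c_0,C>0$ with the following property. For any system, put $x=\sqrt\gamma$ and
\[
\cE=(1+x)\delta+(1+x)^4\delta^2+(1+x)^3\lambda .
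\]
If $\cE\le c_0$, then
\begin{equation}\label{eq:rel}
\left|\frac{P_e}{Q(\sqrt\gamma)}-1\right|\le C\cE .
\end{equation}
\end{theorem}

\textit{Proof:} See Appendices \ref{app:sign} and \ref{app:rel}.

The channel may be longer than a symbol, and the noise may be absent. Since the constants are absolute, the bound can be applied to each realization of the fading and the delays.

The sequence $r$ has fewer than $4L$ nonzero terms, and $|r(l)|\le r(0)\le\sigma^2/N_f$. Also $\|f_k\|^2\le N_cr(0)$ for $k\ge2$. Hence $\delta^2\le(4L+N_c)/N_f$, and
\begin{equation}\label{eq:fixed}
\left|\frac{P_e}{Q(\sqrt\gamma)}-1\right|\le C'\left(\sqrt{\frac{1+\gamma}{N_f}}+\frac{(1+\gamma)^2}{N_f}\right)\qquad\text{if }(1+\gamma)^2\le\frac{N_f}{C'},
\end{equation}
where $C'$ depends only on $L$, $N_c$ and $\lambda_0$.

The variance used in \cite{gkpm} is (\ref{eq:var}) with $\nu_l$ replaced by $N_f\min\{l,N_c\}$ and the last term omitted. For a fixed channel this changes $\gamma$ by a factor $1+O(\gamma/N_f^2)$. Thus (\ref{eq:fixed}) also holds for the fixed-delay BEP formulas of \cite{gkpm}.

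\subsection{Bit Error Probability at All SINR Values}\label{sec:all}

In this subsection $L$, $N_c$, $N_u$, the gains, the weights and the pulse are fixed. We assume $\sigma_n>0$ and that the SNRs per pulse $e_k=E_k/(N_f\sigma_n^2)$ are at most an arbitrary fixed number $\bar e$. Constants may depend on these fixed data. We scale so that $\sigma_n=1$ and put $t=\mu/N_f$. Then $\gamma\asymp N_fe_1$, so $\gamma$ ranges from $0$ up to order $N_f$. Only the delays modulo $N_cT_c$ matter, and we take $0\le\tau_k<N_cT_c$.

For a doubly infinite sequence $\xi_m=(d_m,c_m^{(1)})$, let $y_k(q)=\sum_md_mf_k(q-p_m)$ and
\begin{equation}\label{eq:Psi}
\Psi(z)=\exp\Big(-zd_0\sum_{m<0}d_mg(p_0-p_m)+\frac{z^2}2\sum_{q\in F_0}y_0(q)^2\Big)\prod_{k\ge2}\Big(\frac1{N_c}\sum_{q\in F_0}\cosh\big(zy_k(q)\big)\Big).
\end{equation}
This depends only on $\xi_{-D},\dots,\xi_D$, where $D=\lceil L/N_c\rceil+1$. Let $\mathbf T(z)$ be the matrix of order $(2N_c)^{2D}$ whose entry from $(\xi_{-D},\dots,\xi_{D-1})$ to $(\xi_{-D+1},\dots,\xi_D)$ is $\Psi(z)/(2N_c)$, all other entries being zero. Its order does not depend on $N_u$. For real $\theta$ it is primitive, and we let $e^{\Lambda(\theta)}$ be its largest eigenvalue. The limit $A(\theta)=\lim e^{-N_f\Lambda(\theta)}\E e^{-\theta Z}$, taken as $N_f\to\infty$ with the $e_k$ fixed, exists and is positive; see (\ref{eq:mgf}).

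\begin{theorem}\label{th:all}
The equation $\Lambda'(\theta)=t$ has a unique root $\theta>0$. Put $I=\theta t-\Lambda(\theta)$ and $x_*=\theta\sqrt{N_f\Lambda''(\theta)}$. Then
\begin{equation}\label{eq:all}
P_e=A(\theta)\,e^{-N_fI}\,e^{x_*^2/2}Q(x_*)\big(1+O(1/N_f)\big),
\end{equation}
uniformly in the delays, in $0<e_1\le\bar e$, and in $0\le e_k\le\bar e$ for $k\ge2$.
\end{theorem}

\textit{Proof:} See Appendix \ref{app:all}.

The proof follows the classical saddlepoint and transfer-matrix methods \cite{br,nn}. The point here is that one formula has error $O(1/N_f)$ from the Gaussian regime to the large-deviation regime. It identifies the leading error of the Gaussian approximation. Let $m_{k,i}=N_c^{-1}\sum_{q\in F_0}y_k(q)^i$ and
\begin{equation}\label{eq:kappa}
\kappa=\sum_{l\ge1}\frac{\min\{l,N_c\}}{N_c^2}\,\frac{r(l)}{r(0)}\Big(\frac{r(l)}{2r(0)}-\frac{g(l)}t\Big)+\frac1{24r(0)^2}\sum_{k\ge2}\E\big[m_{k,4}-3m_{k,2}^2\big].
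\end{equation}
This number does not depend on $e_1$.

\begin{corollary}\label{co:kappa}
Uniformly in the same range,
\begin{equation}\label{eq:exp}
\log\frac{P_e}{Q(\sqrt\gamma)}=\kappa\frac{\gamma^2}{N_f}+O\Big(\frac{1+\gamma}{N_f}+\frac{\gamma^3}{N_f^2}\Big).
\end{equation}
In particular, if $\kappa$ is bounded away from zero and $\gamma=o(N_f)$, then $P_e/Q(\sqrt\gamma)\to1$ if and only if $\gamma=o(\sqrt{N_f})$.
\end{corollary}

\textit{Proof:} See Appendix \ref{app:all}.

\subsection{Asynchronous Case}

Let $P_a$ be the BEP averaged over independent delays $\tau_2,\dots,\tau_{N_u}$ uniform on $[0,NT_c)$. Let $P_s$ be the chip-synchronous BEP, for which the delays are uniform on $\{0,T_c,\dots,(N-1)T_c\}$.

For many users, \cite{gkpm} approximates $P_a$ by $Q(\bar x)$, where $\bar x=\mu/\bar\sigma$ and $\bar\sigma^2$ is the average of $\sigma^2$ over the delays. Let $\bar\cE$ be $\cE$ with $\sigma$ replaced by $\bar\sigma$, maximized over the delays. Let $\varsigma$ be the largest value of $N_f\|f_k\|^2/(N_c\bar\sigma^2)$ over $k\ge2$ and $\tau_k$. It has order $1/N_u$ for comparable interferers.

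\begin{corollary}\label{co:sga}
For any system, $|P_a/Q(\bar x)-1|\le C\big(\bar\cE+(1+\bar x)^4\varsigma\big)$ whenever $\bar\cE+(1+\bar x)^4\varsigma\le c$. The constants are absolute.
\end{corollary}

\textit{Proof:} See Appendix \ref{app:rel}.

With a fixed number of users, the behavior at high SINR is different.

\begin{theorem}\label{th:asy}
(a) For every system, $P_a\le4^{N_u-1}P_s$.

(b) In the setting of Section \ref{sec:all}, suppose that no $\boldsymbol\alpha^{(k)}$ is zero, and that $w$ is absolutely continuous on $\mathbb R$ with $w'\in L^2$. Then, for large $N_f$ and uniformly in the $e_k$,
\begin{equation}\label{eq:asy}
\frac{P_a}{P_s}\asymp\prod_{k=2}^{N_u}(1+N_fe_1e_k)^{-1/2}.
\end{equation}
\end{theorem}

\textit{Proof:} See Appendix \ref{app:asy}.

For fixed positive $e_k$, the ratio has order $N_f^{-(N_u-1)/2}$. The two systems therefore have the same error exponent, and the pulse shape affects only the constant. Using the delay-averaged variance outside the range of Corollary~\ref{co:sga} would predict an exponential gain.

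\section{Special Cases}

\subsection{Transmission over AWGN Channels}

Let $L=1$ and $\alpha_1^{(k)}=\beta_1=1$, so that $\lambda=0$.

First take $N_c=1$, $\sigma_n=0$ and one synchronous interferer. Then $Z/\sigma$ is a normalized sum of $N_f$ signs, and $\delta^2=2/N_f$. By the local de Moivre--Laplace theorem, $P_e$ jumps by an amount of order $(1+x)Q(x)/\sqrt{N_f}$ at each atom $x=o(N_f^{1/4})$. Since $Q$ is continuous, the first term in (\ref{eq:rel}) and (\ref{eq:fixed}) cannot be improved.

Next take $\sigma_n>0$, any $N_c$, and $\tau_k=a_kN_cT_c$, where $0\le a_k<1$ and $a_kN_c$ is an integer. The number of template pulses that meet one frame of user $k$ is a sum of independent Bernoulli variables with means $a_k$ and $1-a_k$. Hence
\begin{equation}
\kappa=\frac{\sum_{k\ge2}e_k^2\big(N_c-3-6a_k(1-a_k)\big)}{24\big(N_c+\sum_{k\ge2}e_k\big)^2}.
\end{equation}
When $\kappa\ne0$, Corollary~\ref{co:kappa} shows that the second term in (\ref{eq:rel}) and (\ref{eq:fixed}) is attained. For $1\ll\gamma\ll N_f$ and symbol-synchronous users, the Gaussian formula is optimistic if $N_c\ge4$ and pessimistic if $N_c\le2$. Note also that $\kappa$ depends on the offsets $a_k$. Symbol-synchronous and chip-synchronous systems have the same Gaussian approximation \cite{gkpm}, but their BEPs differ at this order.

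\subsection{All-Rake Receiver for a Single User}

Let $N_u=1$ and $\boldsymbol\beta=\boldsymbol\alpha^{(1)}$, with at least two nonzero paths. Then $g(l)/t=2r(l)/r(0)$ for $l\ge1$, so
\[
\kappa=-\tfrac32S,\qquad S=\sum_{l\ge1}\frac{\min\{l,N_c\}}{N_c^2}\frac{r(l)^2}{r(0)^2}>0.
\]
For $1\ll\gamma\ll N_f$, including the IFI variance raises the logarithm of the Gaussian formula by $(2+o(1))S\gamma^2/N_f$. By (\ref{eq:exp}), the true increase is $(\frac12+o(1))S\gamma^2/N_f$. The Gaussian formula thus overstates the IFI penalty by a factor of four. The reason is that it ignores the correlation between the IFI and the output noise power.

\section{Conclusion}

We have characterized the asymptotic normality of the Rake output and bounded the relative error of the Gaussian BEP formula for arbitrary channels. For fixed channels the formula is accurate when $\gamma=o(\sqrt{N_f})$, and in general no further. Beyond that range the BEP is given by (\ref{eq:all}), and asynchronism gains only the factor (\ref{eq:asy}).

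These last two results assume fixed channels and bounded SNRs per pulse. The noise-free error floor, and the large-deviation regime for channels that grow with $N_f$, are not treated. We have not computed numerical values for the constants.

\appendices

\section{Preliminaries}\label{app:pre}

In Appendices \ref{app:pre}--\ref{app:rel} all constants are absolute and we scale so that $\sigma=1$. For vectors, $|\cdot|$ is the Euclidean norm and $|\cdot|_4$ is the $\ell^4$ norm. For random variables, $\|\cdot\|_p$ is the $L^p$ norm.

Replace each $z_i$ by $J^{-1/2}$ times a sum of $J$ independent fair signs. This preserves $\sigma$, $r$ and $\bS$. As $J\to\infty$ we recover the law of $Z$, which has no atoms if $\sigma_n>0$. It therefore suffices to prove Theorems~\ref{th:clt} and \ref{th:rel} with $J$ as large as we please, depending on the system.

Regard each new sign as a pulse with fixed position $i$ and response $f_0/\sqrt J$. Only finitely many pulses $u$ then contribute to $Z$. Each has a fair sign $s_u$ and a position $q_u$, all independent, and
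\begin{equation}\label{eq:pair}
Z=\sum_{e=\{u,v\}}s_us_vk_e,\qquad k_e=k_{uv}(q_u,q_v),\qquad\sum_e\E k_e^2=1.
\end{equation}

We use the following known results.

(T1) \cite{rv,ta} Let $d$ be uniform on $\{\pm1\}^n$, let $B$ be symmetric, and put $Y=d^TBd-\tr B$. For $p\ge2$, $\|Y\|_p\le C(\sqrt p\|B\|_F+p\|B\|)$. If $\|B\|\le c$, then $\E e^Y\le e^{C\|B\|_F^2}$. A convex $1$-Lipschitz function $F$ of $d$ satisfies $\|F-\E F\|_p\le C\sqrt p$.

(T2) \cite[Thm.~3.3]{glz}, with the decoupling inequality of \cite{dm}. Let $U=\sum_{u<v}h_{uv}(X_u,X_v)$, where the $X_u$ are independent and each kernel has mean zero in each argument. Suppose that $|h_{uv}|\le A_1$, that $\sum_v\E[h_{uv}^2\mid X_u]\le A_2^2$ for all $u$, and that $\E U^2\le A_3^2$. Then
\[
\PP(|U|>t)\le C\exp\big(-c\min\{(t/A_1)^{1/2},(t/A_2)^{2/3},t/A_3\}\big).
\]
Here the operator norm in \cite{glz} has been bounded by the $L^2$ norm.

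(T3) \cite{dj} A sequence of such sums with $\E U^2\to1$, $\E U^4\to3$ and $\max_u\sum_v\E h_{uv}^2\to0$ converges in law to $\mathcal N(0,1)$.

(T4) \cite{blm} Let $F\ge0$ be a function of independent variables, and let $F^{(m)}$ not depend on the $m$th one. If $0\le F-F^{(m)}\le b$ and $\sum_m(F-F^{(m)})\le2F$, then
\[
\PP(|F-\E F|>t)\le2\exp\big(-t^2/(2b(2\E F+t))\big).
\]

(T5) \cite[Thm.~6.20]{lt} If $Y$ is the norm of a sum of independent centered vectors, each of norm at most $b$, then $\|Y\|_8\le C(\E Y+b)$.

\section{Proof of Theorem \ref{th:clt}}\label{app:clt}

Put $\iota=1/N_f+\|f_1\|^2/N_c$, which tends to zero. Since $N_fr(0)\le1$ and $\|g\|\le2\|f_1\|$, every pulse $u$ satisfies
\begin{equation}\label{eq:inf}
\sum_v\E[k_{uv}^2\mid q_u]\le r(0)+5\|f_1\|^2/N_c\le5\iota .
\end{equation}

Let $H$ be the self-adjoint operator on $\bigoplus_uL^2(q_u)$ whose $(u,v)$ block has kernel $k_{uv}$, with zero diagonal blocks. List the template pulses first. In the natural orthonormal basis,
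\[
H=\begin{pmatrix}\mathbf G/N_c&B\\B^T&0\end{pmatrix},\qquad BB^T=\mathbf M/N_c .
\]
Hence $\|H\|^2\asymp\|\bS\|$ and $\|H\|_F^2=2$.

Define $Z_\eta$ and $H_\eta$ by replacing $k_e$ with $\tilde k_e=k_e1\{|k_e|\le\eta\}$. With $J$ large the noise terms are unaffected, so
\[
\E(Z-Z_\eta)^2=\cL(\eta),\qquad\|H-H_\eta\|_F^2=2\cL(\eta).
\]

\emph{The fourth moment.} We follow the expansion in \cite{dj}. Averaging over the signs gives
\[
\E Z_\eta^4=\sum_e\E\tilde k_e^4+3\sum_{e\ne e'}\E\tilde k_e^2\tilde k_{e'}^2+24\sum_{\text{4-cycles}}\E\prod_{e\text{ in the cycle}}\tilde k_e .
\]
Disjoint edges are independent. By (\ref{eq:inf}), pairs of edges with a common vertex contribute at most $10\iota$ to the middle sum, and at most $10\iota$ to $(\sum_e\E\tilde k_e^2)^2$.

In the block expansion of $\tr H_\eta^4$, each 4-cycle occurs eight times. In every other term the first and third indices agree, or the second and fourth do. Each of these two classes sums to
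\[
\sum_u\|(H_\eta^2)_{uu}\|_F^2\le\sum_u\big(\tr(H_\eta^2)_{uu}\big)^2\le10\iota .
\]
The terms in both classes are nonnegative and sum to no more than this. Therefore
\begin{equation}\label{eq:four}
\E Z_\eta^4=3(1-\cL(\eta))^2+\sum_e\E\tilde k_e^4+3\tr H_\eta^4+O(\iota).
\end{equation}

\emph{Sufficiency.} Let $\eta\to0$ so slowly that $\cL(\eta)\to0$. Then $\sum_e\E\tilde k_e^4\le\eta^2$, and $\tr H_\eta^4\le2\|H_\eta\|^2\to0$. By (\ref{eq:inf}), (\ref{eq:four}) and (T3), $Z_\eta$ is asymptotically standard normal. So is $Z$.

\emph{Necessity.} Suppose that $Z$ converges to $\mathcal N(0,1)$, and fix a large $\eta$. Call a pulse bad if it lies on an edge with $|k_e|>\eta$. This depends only on the positions. Let $Z^\circ$ be the part of (\ref{eq:pair}) over edges with no bad endpoint. It is the conditional expectation of $Z$ given all positions and the signs of the pulses that are not bad. By (\ref{eq:inf}),
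\[
\E(Z_\eta-Z^\circ)^2\le\sum_u\sum_{v\ne v'}\E\big[k_{uv}^21\{|k_{uv'}|>\eta\}\big]\le10\iota/\eta^2\to0 .
\]
Let $\psi_b(y)$ equal $y^4$ on $[-b,b]$, continued by its tangent lines. It is convex and Lipschitz. Jensen's inequality gives
\[
\E\psi_b(Z_\eta)\le\E\psi_b(Z)+o(1)\le3+o(1).
\]
The sixth moments of $Z_\eta$ are bounded, by (T2). Letting $b\to\infty$ yields $\limsup\E Z_\eta^4\le3$.

Put $\cL^*(\eta)=\limsup\cL(\eta)$. Since $\PP(Z\ne Z_\eta)\le\eta^{-2}$, we have
\[
1-\cL(\eta)=\E Z_\eta^2\ge\E\min\{Z^2,b\}-b\eta^{-2}.
\]
Take the limit along the sequence, then let $\eta\to\infty$, and then $b\to\infty$. This shows that $\cL^*(\eta)\to0$ as $\eta\to\infty$. By (\ref{eq:four}),
\[
\limsup\Big(\sum_e\E\tilde k_e^4+3\tr H_\eta^4\Big)\le6\cL^*(\eta).
\]
Finally, for any $\eta'>0$,
\[
\cL(\eta')\le\cL(\eta)+\eta'^{-2}\sum_e\E\tilde k_e^4,\qquad\|H\|\le(\tr H_\eta^4)^{1/4}+\sqrt{2\cL(\eta)}.
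\]
Taking upper limits and letting $\eta\to\infty$ proves (\ref{eq:iff}). $\square$

\section{A Tail Estimate for Random Signs}\label{app:sign}

\begin{lemma}\label{le:sign}
Let $d$ be uniform on $\{\pm1\}^n$. Let $W=\ell^Td+\frac12d^TGd$ have variance one, where $G$ is symmetric with zero diagonal. Put $K=\sum_i\ell_i^4$ and, in this appendix only, $\lambda=\|G\|$. If $x\ge0$ and $(1+x)^3\lambda\le c$, then
\[
\left|\frac{\PP(W\ge x)}{Q(x)}-1\right|\le C\varepsilon,\qquad\varepsilon=(1+x)\sqrt K+(1+x)^4K+(1+x)^3\lambda .
\]
\end{lemma}

No smallness of $K$ is assumed. For $\ell=0$ this is the bound of \cite{fk} for signs, without the logarithm. We apply Stein's method under an exponential tilt, using the monotonicity argument of Shao and Zhang \cite{sz}.

\textit{Proof:} For $0\le\theta\le x$, let $\E_\theta$ denote expectation under the density proportional to $e^{\theta W}$. Put
\[
\zeta=Gd,\qquad H=\ell+\zeta,\qquad a=\ell+\zeta/2,\qquad t_i=\tanh\theta H_i .
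\]
Then $W=\sum_id_ia_i$, and $a_i$, $H_i$ and $t_i$ do not depend on $d_i$. Under the tilt, $d_i$ has conditional mean $t_i$ given the other signs. Let $D_iF=(F|_{d_i=1}-F|_{d_i=-1})/2$. If $u$ does not depend on $d_i$, then
\begin{equation}\label{eq:ibp}
\E_\theta[(d_i-t_i)uF]=\E_\theta[(1-t_i^2)uD_iF].
\end{equation}

\emph{Step 1: moments under the tilt.} We have $|\ell|^2+\|G\|_F^2/2=1$ and $\E e^{\theta W}\ge1$. By (T1) and Cauchy--Schwarz, the tilting density has second moment at most $e^p$, where $p=C(1+x)^2\ge2$. H\"older's inequality then gives $\E_\theta|Y|\le e\|Y\|_p$ for every $Y$.

The variable
\[
\Gamma=\sum_ia_iH_i=|\ell|^2+\tfrac32(G\ell)^Td+\tfrac12d^TG^2d
\]
has untilted mean one. Moreover, $|G\ell|\le\lambda$ and $\|G^2\|_F\le\sqrt2\lambda$. Put $r_i^2=\sum_jG_{ij}^2\le\lambda^2$. Then $\E|\zeta|_4^4\le3\sum_ir_i^4\le6\lambda^2$. Both $|\zeta|$ and $|\zeta|_4$ are convex and $\lambda$-Lipschitz in $d$. Since $p\lambda\le C$, (T1) gives
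\begin{equation}\label{eq:mom}
\E_\theta|\Gamma-1|\le C(1+x)\lambda,\qquad\E_\theta|\zeta|_4^4\le C\lambda^2,\qquad\E_\theta|\zeta|^2\le C.
\end{equation}
Let $b=\sum_ia_it_i$ and $\Gamma'=\sum_ia_iH_i(1-t_i^2)$. The inequalities $|\tanh y-y|\le|y|^3$ and $|\tanh y|\le|y|$ give
\begin{equation}\label{eq:drift}
\E_\theta|b-\theta|\le C\theta\varepsilon_1,\qquad\E_\theta|\Gamma'-1|\le C\varepsilon_1,\qquad\varepsilon_1=(1+x)\lambda+x^2(K+\lambda^2).
\end{equation}

\emph{Step 2: the generating function.} Put $m=e^{-x^2/2}\E e^{xW}$. Since $\frac d{d\theta}\log\E e^{\theta W}=\E_\theta W=\E_\theta b$, (\ref{eq:drift}) gives $|\log m|\le C\varepsilon$.

If $a_iH_i\ge0$, then $a_it_i\le\theta a_iH_i$. Otherwise $|a_i|,|H_i|\le|\zeta_i|/2$. Thus $b\le\theta\Gamma+\theta^3|\zeta|_4^4$, and (\ref{eq:mom}) gives $m\le C$ whatever the size of $K$. It follows that $|m-1|\le C\varepsilon$.

\emph{Step 3: normal approximation under the tilt.} Take $\theta=x$ and put $W'=W-x$. Let $f$ be the bounded solution of
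\[
f'(y)-yf(y)=1\{y\le z\}-(1-Q(z)).
\]
By \cite[Lemma~2.3]{cgs}, $|f|$, $|f'|$ and $|yf(y)|$ are at most one, and $yf(y)$ is nondecreasing. Thus $f'$ is a constant plus the difference of the nondecreasing functions $yf(y)$ and $1\{y>z\}$. Let $\varphi$ be their sum, so that $|\varphi|\le2$.

The two values of $W'$ for $d_i=\pm1$ differ by $2H_i$. So $D_if(W')$ is $H_i$ times the average of $f'$ between them, and monotonicity gives
\[
|D_if(W')-H_if'(W')|\le2H_iD_i\varphi(W').
\]
Put $u_i=H_i(|\ell_i|+|H_i|)/2$ and $Y=\sum_i(d_i-t_i)u_i$. Note that $|a_i|\le(|\ell_i|+|H_i|)/2$ and $W-b=\sum_i(d_i-t_i)a_i$. Two applications of (\ref{eq:ibp}) give
\begin{equation}\label{eq:stein}
\big|\E_x[(W-b)f(W')]-\E_x[\Gamma'f'(W')]\big|\le2\E_x[Y\varphi(W')]\le4\E_x|Y|.
\end{equation}

To bound $Y$, write it as $\sum_j\psi_j(H_j)$, where
\[
\psi_j(h)=(d_j-\tanh xh)\,h(|\ell_j|+|h|)/2 .
\]
Direct differentiation shows that $|\psi_j'(h)|\le C(|\ell_j|+|h|)$, and that $\psi_j'$ is Lipschitz with constant $C(1+x|\ell_j|)\le C(1+x)$. Hence
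\[
D_iY=u_i+\sum_jG_{ij}\psi_j'(H_j)+O\big((1+x)r_i^2\big).
\]
By (\ref{eq:ibp}), Cauchy--Schwarz and (\ref{eq:mom}),
\[
\E_xY^2=\sum_i\E_x[(1-t_i^2)u_iD_iY]\le C\,\E_x\big[|u|^2+\lambda^2(1+|\zeta|^2)+(1+x)^2\lambda^2\big]\le C\big(K+(1+x)^2\lambda^2\big).
\]
Combining this with (\ref{eq:drift}) and (\ref{eq:stein}), we obtain
\[
|\E_x[f'(W')-W'f(W')]|\le\E_x|\Gamma'-1|+\E_x|b-x|+4\E_x|Y|\le\frac{C\varepsilon}{1+x}.
\]
So the tilted distribution function of $W'$ is uniformly within $C\varepsilon/(1+x)$ of the standard normal one.

\emph{Step 4: removing the tilt.} We have
\[
\PP(W\ge x)=m\,e^{-x^2/2}\,\E_x[e^{-xW'}1\{W'\ge0\}].
\]
The function $e^{-xy}1\{y\ge0\}$ has total variation at most two. Its Gaussian mean is $e^{x^2/2}Q(x)\ge c/(1+x)$. Steps 2 and 3 now give the result. $\square$

\section{Proofs of Theorem \ref{th:rel} and Corollary \ref{co:sga}}\label{app:rel}

Put $\rho=\delta+\lambda$. If $c_0$ is small, so is $(1+x)^2\rho$. Condition on everything except the template signs. Then $Z=\ell^Td+\frac12d^TGd$, with $\ell_m=X(p_m)$ and $G_{mm'}=g(p_m-p_{m'})$. As a principal submatrix of a Toeplitz operator, $G$ satisfies $\|G\|\le2\lambda$. Let
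\[
V=|\ell|^2+\|G\|_F^2/2,\qquad K=|\ell|_4^4,\qquad V_0=\E[V\mid\mathbf p],
\]
where $\mathbf p=(p_m)$. Note that $\E V=1$.

\emph{Step 1: the template positions.} We have
\[
V_0=N_fr(0)+\sum_m\frac1{N_c}\sum_{q\notin[0,N)}f_1(q-p_m)^2+\sum_{m<m'}g(p_m-p_{m'})^2 .
\]
The terms involving a given $p_m$ sum to at most $5\lambda^2$, and each term involves at most two positions. By (T4), $\E V_0^2\le C$, and
\[
\PP(|V_0-1|>t)\le2e^{-ct^2/\rho^2},\qquad0<t\le1 .
\]

\emph{Step 2: the other pulses.} Given $\mathbf p$, write $\ell=\sum_vs_vY_v$, summing over the pulses outside the template. The vectors $Y_v$ are independent. We have $|Y_v|\le\|f_k\|_*$ for user $k\ge2$ and $|Y_v|\le\|f_1\|\le\lambda$ for user 1. With $J$ large, $|Y_v|\le\rho$ in all cases.

The covariance of $\ell$ is $M=M'+M''$, where $M'_{mm'}=r(p_m-p_{m'})$ and $M''$ comes from user 1. Here $\|M'\|_F\le\delta$, $\|M''\|\le\lambda^2$ and $\tr M\le V_0$. On the event $V_0\le2$ it follows that $\|M\|\le\|M\|_F\le2\rho$. Now
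\[
V-V_0=\sum_v\big(|Y_v|^2-\E[|Y_v|^2\mid\mathbf p]\big)+\sum_{v\ne v'}s_vs_{v'}Y_v^TY_{v'}.
\]
On $V_0\le2$, the first sum has terms bounded by $\rho^2$ and variance at most $2\rho^2$, so Bernstein's inequality applies. The second satisfies (T2) with
\[
A_1\le C\rho^2,\qquad A_2^2\le C\rho^2\|M\|\le C\rho^3,\qquad A_3\le C\|M\|_F\le C\rho .
\]
Together with Step 1, this gives
\begin{equation}\label{eq:conc}
\PP(|V-1|>t)\le Ce^{-ct/\rho},\qquad0<t\le1 .
\end{equation}
For every $\mathbf p$ we have $\Var(V\mid\mathbf p)\le\rho^2V_0+2V_0^2$, so $\E V^2\le C$.

On $V_0\le2$,
\[
\E[K\mid\mathbf p]\le3\sum_mM_{mm}^2+\rho^2\tr M\le C\rho^2 .
\]
Applying (T5) with the norm $|\cdot|_4$ gives $\E[K^2\mid\mathbf p]\le C\rho^4$ on that event.

\emph{Step 3: averaging over $V$.} Let $\cG=\{V_0\le2,\ |V-1|\le\frac12\}$, so that $\PP(\cG^c)\le Ce^{-c/\rho}$. Put $F(v)=Q(x/\sqrt v)/Q(x)$. For $|v-1|\le\frac12$, the usual bounds on Mills' ratio give
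\[
|F'|\le C(1+x)^2F,\qquad|F''|\le C(1+x)^4F .
\]
Thus $F(v)\le e^{C(1+x)^2|v-1|}$, and
\[
F(v)=1+F'(1)(v-1)+O\big((1+x)^4(v-1)^2e^{C(1+x)^2|v-1|}\big).
\]
The linear term nearly averages out, since $\E[V-1;\cG]=-\E[V-1;\cG^c]=O(\PP(\cG^c)^{1/2})$. Because $(1+x)^2\rho$ is small, (\ref{eq:conc}) yields
\begin{equation}\label{eq:avg}
\PP(\cG^c)\le C\rho^2Q(x),\qquad\E[F(V)^2;\cG]\le C,\qquad\E[F(V);\cG]=1+O\big((1+x)^4\rho^2\big).
\end{equation}

\emph{Step 4: conclusion.} On $\cG$, apply Lemma~\ref{le:sign} to $-Z/\sqrt V$ at the threshold $x/\sqrt V$. The conditional error probability is
\[
Q(x)F(V)\Big(1+O\big((1+x)\sqrt K+(1+x)^4K+(1+x)^3\lambda\big)\Big).
\]
Take expectations, using (\ref{eq:avg}), Cauchy--Schwarz and $\E[K^2;\cG]\le C\rho^4$. The relative error is
\[
O\big((1+x)\rho+(1+x)^4\rho^2+(1+x)^3\lambda\big)=O(\cE).
\]
This proves Theorem~\ref{th:rel}.

For Corollary~\ref{co:sga}, let $V=\sigma^2/\bar\sigma^2$, regarded as a function of the delays. It has mean one, and is a nonnegative constant plus a sum of independent terms in $[0,\varsigma]$. Bernstein's inequality gives (\ref{eq:conc}) with $\rho=\sqrt\varsigma$, and $\E V^2\le1+\varsigma$. Step 3 therefore applies with $x=\bar x$ and $\cG=\{|V-1|\le\frac12\}$. On $\cG$, Theorem~\ref{th:rel} gives the conditional BEP $Q(\bar x)F(V)(1+O(\bar\cE))$. The corollary follows from (\ref{eq:avg}). $\square$

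\section{Proofs of Theorem \ref{th:all} and Corollary \ref{co:kappa}}\label{app:all}

Write $n=N_f$ and $h=\sqrt{e_1}$. The parameters $h,f_2,\dots,f_{N_u}$ range over a compact set, in which we include $h=0$.

\emph{Step 1: the generating function.} As in \cite{lp}, we condition on the desired user's code. The other pulses and the noise samples are then independent. So $\E[e^{-zZ}\mid\xi_0,\dots,\xi_{n-1}]$ is a product over frames of factors of the form (\ref{eq:Psi}), with the template restricted to $0\le m<n$. A frame $j\notin[0,n)$ has no $g$ term, and has an additional $\cosh$ factor for $k=1$.

The frames $D\le j<n-D$ give exact translates of $\Psi$. The remaining factors depend only on the first $2D$ or the last $2D$ template symbols. For $n\ge2D$, therefore,
\begin{equation}\label{eq:mgf}
\E e^{-zZ}=\mathbf u(z)^T\mathbf T(z)^{n-2D}\mathbf v(z).
\end{equation}
Here $\mathbf u$ is $(2N_c)^{-2D}$ times the product of the factors with $j<D$, and $\mathbf v$ is the product of those with $j\ge n-D$. All entries are entire in $z$ and the parameters. For real $z$, the arrays $\mathbf u$, $\mathbf v$ and $\mathbf T^{2D}$ are strictly positive.

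Fix $\Theta>2\sqrt{\bar e}\,\phi_1(0)/\|\boldsymbol\beta\|^2$. We use the Perron--Frobenius theorem, analytic perturbation of a simple eigenvalue, and compactness. On a fixed complex neighborhood of $[0,\Theta]$ they give
\[
\E e^{-zZ}=A_n(z)e^{n\Lambda(z)},\qquad A_n=A+O(e^{-cn}).
\]
The functions $A$ and $\Lambda$ are analytic in $z$ and the parameters, with bounded derivatives, and $A\ge c$ on $[0,\Theta]$. By Cauchy's formula the estimate for $A_n$ may be differentiated. Also $A(0)=1$ and $\Lambda(0)=\Lambda'(0)=0$.

Both $A$ and $\Lambda$ are invariant under $(z,h)\mapsto(-z,-h)$, because the factors in (\ref{eq:mgf}) are. Hence
\begin{equation}\label{eq:odd}
A'(\theta)=O(\theta+h),\qquad\Lambda'''(\theta)=O(\theta+h).
\end{equation}

\emph{Step 2: the tilted law.} For $0\le\theta\le\Theta$, let $\E_\theta$ denote expectation under the density proportional to $e^{-\theta Z}$. Each template symbol enters a bounded number of factors, and each factor lies between two positive constants. So every pattern on a block of $2D+1$ symbols has tilted probability at least $c$, conditionally on all other template symbols.

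For $k\ne1$, the untilted mean of $\sum_{q\in F_j}y_k(q)^2$ in an interior frame is $\|f_k\|^2$. Some pattern on the block centered at $j$ gives at least this value. Using disjoint blocks, we find that under the tilt
\begin{equation}\label{eq:dom}
S_k:=\sum_qy_k(q)^2\quad\text{stochastically dominates}\quad\|f_k\|^2\,\mathrm{Bin}\big(\lfloor n/(2D+1)\rfloor,c\big).
\end{equation}

Given the template, the tilted noise term is Gaussian with variance $S_0$ and is independent of the rest. Thus $\Lambda''(\theta)=\lim n^{-1}\Var_\theta Z\ge c$. Moreover $S_0\ge c$ always, since the first nonzero value of $y_0$ is, up to sign, the first nonzero weight. With (\ref{eq:dom}), this gives for each fixed $\omega_0>0$
\begin{equation}\label{eq:decay}
|\E_\theta e^{-i\omega Z}|\le\E_\theta e^{-\omega^2S_0/2}\le Ce^{-c\omega^2-cn},\qquad|\omega|\ge\omega_0 .
\end{equation}

Since $\cosh\ge1$, Jensen's inequality gives $\Lambda(\theta)\ge\theta^2\|\boldsymbol\beta\|^2/2$ for all real $\theta$. By convexity, $\Lambda'(\theta)\ge\theta\|\boldsymbol\beta\|^2/2$ for $\theta>0$. So $\Lambda'(\theta)=t$ has a unique positive root. It lies below $\Theta$ and satisfies $\theta\asymp t\asymp h$.

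\emph{Step 3: inversion.} With $z=\theta+i\omega$,
\[
P_e=\frac1{2\pi}\int_{-\infty}^\infty e^{-znt}\,\E e^{-zZ}\,\frac{d\omega}z .
\]
Fix a small $\omega_0$. By (\ref{eq:decay}), the range $|\omega|\ge\omega_0$ contributes $O(e^{-nI-cn})$. Put $b=\Lambda''(\theta)$. For $|\omega|<\omega_0$, the function $e^{-znt}\E e^{-zZ}$ equals $A_n(\theta)e^{-nI}$ times
\[
e^{-nb\omega^2/2}\Big(1+i\omega\frac{A_n'(\theta)}{A_n(\theta)}-\frac{in\omega^3}6\Lambda'''(\theta)\Big)+O\big((\omega^2+n\omega^4+n^2\omega^6)e^{-nb\omega^2/4}\big).
\]
We integrate each term against $d\omega/(2\pi z)$.

The leading term gives $e^{x_*^2/2}Q(x_*)\asymp(1+\theta\sqrt n)^{-1}$, up to an exponentially small error. The remainder gives $O(n^{-1}(1+\theta\sqrt n)^{-1})$, because $|z|\ge\max\{\theta,|\omega|\}$. The two odd terms pair only with the odd part $-i\omega/(\theta^2+\omega^2)$ of $1/z$. By (\ref{eq:odd}), they contribute at most
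\[
C(\theta+e^{-cn})\min\{n^{-1/2},n^{-3/2}\theta^{-2}\}=O\big(n^{-1}(1+\theta\sqrt n)^{-1}\big).
\]
This proves (\ref{eq:all}).

\emph{Step 4: the corollary.} Put $k_i=\Lambda^{(i)}(0)$, the limit of $n^{-1}$ times the $i$th cumulant of $-Z$. By the invariance in Step 1, $k_i$ is odd in $h$ for odd $i$ and even in $h$ for even $i$. Hence $\theta=t/k_2+O(t^3)$, and
\[
I=\frac{t^2}{2k_2}-\frac{k_3t^3}{6k_2^3}-\frac{k_4t^4}{24k_2^4}+O(t^6).
\]
By (\ref{eq:var}), $\sigma^2=nk_2+O(t^2)$, so $\gamma=nt^2/k_2+O(t^4)$. Also $\log(x_*^2/\gamma)=O(t^2)$ and $\log A(\theta)=O(t^2)$. The logarithm of $e^{y^2/2}Q(y)$ has bounded derivative with respect to $\log y$. Since $t^2\asymp\gamma/n$, (\ref{eq:all}) gives
\[
\log\frac{P_e}{Q(\sqrt\gamma)}=\frac{\gamma^2}n\Big(\frac{k_3}{6k_2t}+\frac{k_4}{24k_2^2}\Big)+O\Big(\frac{1+\gamma}n+\frac{\gamma^3}{n^2}\Big).
\]

It remains to compute the $k_i$. Given the template, the MAI plus noise is symmetric, with variance
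\[
U=nr(0)+2\sum_{m<m'}d_md_{m'}r(p_m-p_{m'}).
\]
The adjacent symbols of user 1 affect only boundary frames. Put $a_l=\min\{l,N_c\}/N_c^2=\lim\nu_l/(nN_c^2)$. To leading order in $h$, the third cumulant of $Z$ is three times the covariance of $U$ with the first sum in (\ref{eq:Z}). The fourth is $3\Var U$ plus the mean conditional fourth cumulant. Thus
\begin{align*}
k_2&=r(0)+O(h^2),\qquad k_3=-6\sum_{l\ge1}a_lg(l)r(l)+O(h^3),\\
k_4&=12\sum_{l\ge1}a_lr(l)^2+\sum_{k\ge2}\E[m_{k,4}-3m_{k,2}^2]+O(h^2).
\end{align*}
The coefficient of $\gamma^2/n$ is therefore $\kappa+O(h^2)$, which proves (\ref{eq:exp}). $\square$

\section{Proof of Theorem \ref{th:asy}}\label{app:asy}

As in \cite{gkpm}, write $\tau_k=\Delta_kT_c+\epsilon_k$, with $\Delta_k$ an integer and $\epsilon_k$ uniform on $[0,T_c)$ and independent of $\Delta_k$. Put $\varrho(\epsilon)=|R(\epsilon)|+|R(T_c-\epsilon)|$.

Extend $w$ from $[0,T_c)$ by the rule $w_\pm(t+T_c)=\pm w_\pm(t)$. Parseval's identity gives
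\begin{equation}\label{eq:per}
R(\epsilon)\pm R(T_c-\epsilon)=\int_0^{T_c}w(t)w_\pm(t-\epsilon)\,dt=\sum_\omega a_\omega^\pm\cos\omega\epsilon .
\end{equation}
The coefficients $a_\omega^\pm$ are nonnegative and sum to one for each sign. In particular, $\varrho\le1$.

\emph{Part (a).} Let $U_k(\tau)$ be the MAI of user $k$ at delay $\tau$. For every realization of the codes,
\begin{equation}\label{eq:mix}
U_k(\tau_k)=R(\epsilon_k)U_k(\Delta_kT_c)+R(T_c-\epsilon_k)U_k((\Delta_k+1)T_c),
\end{equation}
and the same identity holds for $f_k$. So $U_k(\tau_k)$ is at least the minimum of the four numbers
\[
\pm\varrho(\epsilon_k)U_k(\Delta_kT_c),\qquad\pm\varrho(\epsilon_k)U_k((\Delta_k+1)T_c).
\]
An error therefore implies an error in one of $4^{N_u-1}$ chip-synchronous systems. Reversing the sign of a user does not change the BEP, and $\Delta_k+1$ has the same law as $\Delta_k$ modulo $N_c$.

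Let $P_s(\boldsymbol\varrho)$ denote $P_s$ with the amplitude of user $k$ multiplied by $\varrho_k=\varrho(\epsilon_k)$. The union bound gives
\begin{equation}\label{eq:union}
P_a\le4^{N_u-1}\,\E P_s(\boldsymbol\varrho).
\end{equation}
Since $\varrho\le1$, the same argument is valid with every $\varrho_k$ replaced by one. This proves (a).

\emph{Part (b), upper bound.} Let $n=N_f$. By Theorem~\ref{th:all}, uniformly in the delays and the interferers' energies,
\begin{equation}\label{eq:order}
P_e\asymp\frac{e^{-nI}}{1+\sqrt{ne_1}},\qquad I=\max_\theta\{\theta t-\Lambda(\theta)\},
\end{equation}
and the maximizer satisfies $\theta^2\asymp e_1$.

Fix chip-synchronous delays. For these, $\|f_k\|^2\asymp e_k$, because the convolution of two nonzero finite sequences is nonzero. Multiply $f_k$ by $\varrho_k\in[0,1]$ and differentiate the $\cosh$ factors. Using $y\sinh y\ge y^2$ and (\ref{eq:dom}), we get
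\[
\frac\partial{\partial\varrho_k}\log\E e^{-\theta Z}\ge c\varrho_k\theta^2\,\E_\theta S_k\ge cn\varrho_k\theta^2e_k,
\]
where $S_k$ is formed from the unscaled $f_k$. Integrate from $\varrho_k$ to $1$, divide by $n$, and take $\theta$ to be the maximizer for the unscaled system. This shows that scaling raises $I$ by at least $ce_1\sum_ke_k(1-\varrho_k)$. By (\ref{eq:union}) and (\ref{eq:order}),
\[
P_a\le CP_s\prod_{k\ge2}\E\exp\big(-cne_1e_k(1-\varrho(\epsilon_k))\big).
\]

The pulse is continuous and vanishes at both ends, so it is not constant on $[0,T_c]$. For each sign in (\ref{eq:per}) there is therefore a frequency $\omega_\pm\ne0$ with a positive coefficient. It follows that
\[
1-\varrho(\epsilon)\ge c\min\{\sin^2\omega_+\epsilon,\ \sin^2\omega_-\epsilon\}.
\]
Each expectation is thus at most $C(1+ne_1e_k)^{-1/2}$.

\emph{Part (b), lower bound.} We have
\[
|R(T_c-\epsilon)|\le1-R(\epsilon)=\tfrac12\int\big(w(t)-w(t-\epsilon)\big)^2dt\le C\epsilon^2 .
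\]
By (\ref{eq:mix}), the jitter $\epsilon_k$ changes $f_k$ by $O(\sqrt{e_k}\,\epsilon_k^2)$. Use the inequality
\[
|\log\cosh y-\log\cosh y'|\le|y^2-y'^2|/2 .
\]
It shows that $\log\Psi(\theta)$, and hence $\Lambda(\theta)$, changes by at most $C\theta^2\sum_ke_k\epsilon_k^2$. Evaluating at the maximizer for the jittered system, we find that jitter raises $I$ by at most $Ce_1\sum_ke_k\epsilon_k^2$.

Consider the event that $\epsilon_k\le T_c(1+ne_1e_k)^{-1/2}$ for all $k\ge2$. On it, (\ref{eq:order}) shows that the BEP is at least $c$ times the BEP at the delays $\Delta_kT_c$. The event is independent of the $\Delta_k$ and has probability $\prod_{k\ge2}(1+ne_1e_k)^{-1/2}$. This proves (\ref{eq:asy}). $\square$

\end{document}
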